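\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\def\cA{\mathcal{A}}
\def\cS{\mathcal{S}}
\def\hr{\hat r}

\begin{document}

\title{Convergent expansions for quasinormal modes\\ of small Kerr--de Sitter black holes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Klein--Gordon equation, with an arbitrary complex mass term, on a Kerr--de Sitter black hole of small mass $M$ and fixed subextremal ratio $a/M$. Its quasinormal modes in any half-plane $\IM\sigma>-C$ are known to tend to those of de Sitter space as $M\to0$. We prove that each of them is the sum of a convergent power series in $M$ and $M^2\log M$. The only exception is a double de Sitter frequency, which splits into two modes given by a convergent series in $\pm M^{1/2}$ and $M^2\log M$. We find the term of order $M$ explicitly. For massless and conformally coupled fields the damping rates change only by $O(M^2)$, and for real non-integer de Sitter exponents they change at order $M$. This proves the rates observed numerically by Hintz and Xie. For axisymmetric modes we also compute the first logarithmic term, which shows that the modes are in general not smooth functions of $M$.
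\end{abstract}

\section{Introduction}

The late-time behaviour of waves on a black hole with a positive cosmological constant is governed by a discrete set of complex frequencies, the quasinormal modes. Their mathematical theory was developed by S\'a Barreto and Zworski \cite{SZ} for Schwarzschild--de Sitter black holes, and by Dyatlov \cite{Dy}, Vasy \cite{Va}, and Petersen and Vasy \cite{PV} for rotating ones.

A physically relevant regime is that of a black hole much smaller than the cosmological horizon. This limit is singular: away from the hole the geometry tends to de Sitter space, while after a rescaling it tends to the Kerr metric. Hintz and Xie \cite{HX} proved that, without rotation and for a fixed angular momentum, the bounded quasinormal modes converge to those of de Sitter space. Hintz \cite{Hi} extended this to all subextremal ratios $a/M$, to all angular momenta at once, and to half-planes $\IM\sigma>-C$.

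These theorems identify the limit but give no rate. The numerics in \cite{HX} indicate that the error is of order $M^2$ for the wave equation and of order $M$ for a generic mass term. To our knowledge neither rate has been proved, and it was not known which asymptotic expansion the modes have, or whether it converges.

In the physics literature, expansions of quasinormal modes are computed from accessory parameters and connection formulas for Heun's equation \cite{NMLC}, \cite{AABGT}, \cite{FKMY}; a rigorous treatment of perturbative connection formulas is given in \cite{LN}. In \cite{AABGT} the small-mass series are expected to converge, by comparison with gauge theory partition functions. Two obstacles stand in the way of a proof along these lines. The radial equation reduces to Heun's equation only for the conformal value of the mass term. Moreover, the limit $M\to0$ is resonant: the exponents between the two horizons differ by the integer $2\ell+1$, and there the individual terms of the connection formulas are singular.

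In this paper we determine the dependence on $M$ for every mass term and every subextremal ratio $a/M$. Every mode in a half-plane $\IM\sigma>-C$ is a holomorphic function of $M$ (or $\pm M^{1/2}$) and $M^2\log M$. We use the two model geometries of \cite{HX}, \cite{Hi}, and we solve the equation exactly in the region between them. To do so we treat $M/r$ and $r$ as independent variables and bring the radial system to a linear Poincar\'e--Dulac normal form, cf.\ \cite{IY}. This leaves one $2\times2$ matrix $\cA$, and all logarithms come from $M^{-\cA}$. The device of regarding a logarithmic quantity as a new independent variable is familiar from the functional analytic approach to domains with small holes \cite{DLM}.

Section~2 states the problem and the results, and Section~3 comments on them. Variables are separated in Section~4. Section~5 contains the normal form and describes the Wronskian whose zeros are the modes. The theorems are proved in Section~6.

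\section{Problem and main results}

\subsection{Problem}

We normalize the cosmological constant to $\Lambda=3$. Fix $\alpha\in(-1,1)$ and let $a=\alpha M$, $\beta=\sqrt{1-\alpha^2}$, where $M>0$ is small. Put
\[
\Delta=(r^2+a^2)(1-r^2)-2Mr,\quad \Xi=1+a^2,\quad \kappa=1+a^2\cos^2\theta,\quad \varrho^2=r^2+a^2\cos^2\theta .
\]
The Kerr--de Sitter metric is
\[
g=-\frac{\Delta}{\Xi^2\varrho^2}(dt-a\sin^2\theta\,d\phi)^2+\varrho^2\Big(\frac{dr^2}{\Delta}+\frac{d\theta^2}{\kappa}\Big)+\frac{\kappa\sin^2\theta}{\Xi^2\varrho^2}\big((r^2+a^2)d\phi-a\,dt\big)^2 .
\]
The polynomial $\Delta$ has four simple real roots. The three largest are $r_-<r_e<r_c$, where $r_e=M(1+\beta+O(M^2))$ is the event horizon and $r_c=1+O(M)$ is the cosmological horizon. Let $\chi$ be the affine function with $\chi(r_e)=-1$, $\chi(r_c)=1$. In the coordinates defined by
\[
dt_*=dt-\Xi(r^2+a^2)\chi\,\frac{dr}{\Delta},\qquad d\phi_*=d\phi-\Xi a\chi\,\frac{dr}{\Delta}
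\]
the metric extends analytically to $r>r_-$.

Fix $\nu\in\mathbb C$. A number $\sigma\in\mathbb C$ is a \emph{quasinormal mode} if
\begin{equation}\label{KG}
(\Box_g-\nu)\big(e^{-i\sigma t_*}v(r,\theta,\phi_*)\big)=0
\end{equation}
for some non-zero $v\in C^\infty\big((r_-,\infty)\times\mathbb S^2\big)$. For each $\sigma$ such functions form a finite-dimensional space \cite{Va}, \cite{PV}. We want to describe the quasinormal modes as functions of $M$.

\subsection{Notation and the limiting frequencies}

An \emph{index} is a quadruple $(\tau,\ell,k,n)$ with
\[
\tau(3-\tau)=\nu,\qquad \ell,n\in\mathbb N_0,\qquad k\in\mathbb Z,\quad |k|\leqslant\ell .
\]
Its \emph{de Sitter frequency} is
\[
\sigma^0=ip,\qquad p=-(\tau+\ell+2n).
\]
The index is called \emph{double} if $n':=n+\tau-\frac32\in\mathbb N_0$, and \emph{simple} otherwise. In the double case $(3-\tau,\ell,k,n')$ has the same frequency. We identify these two indices and always use the one with $\tau\geqslant\frac32$. Double indices occur only for $\nu=\frac94-j^2$, $j\in\mathbb N_0$.

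We shall use the following result of Hintz \cite[Theorem 1.5]{Hi}.
\begin{itemize}
\item[(H)] \emph{For all $C,\eta>0$ there is $M_1>0$ such that, for $0<M\leqslant M_1$, every quasinormal mode with $\IM\sigma>-C$ lies within distance $\eta$ of a de Sitter frequency.}
\end{itemize}
It is needed only for part 3 of Theorem~\ref{th1}.

Two constants appear in the expansions. Let $P_n^{(\cdot,\cdot)}$ be the Jacobi polynomials and
\[
\Phi(s)=s^{\ell/2}(1+s)^{p/2}P_n^{(\ell+1/2,\,p)}(1+2s),\qquad
\mathsf h=\frac{(2\ell)!}{(2\beta)^{\ell}(\ell!)^2}.
\]
For a simple index we set
\begin{align}
\gamma&=\frac{(-1)^\ell\, n!\,\Gamma(\frac32-\tau-n)}{\Gamma(n+\ell+\frac32)\Gamma(1-\tau-\ell-n)}
\int_0^\infty\Big(4s\Phi'(s)^2+\frac{p^2\Phi(s)^2}{(1+s)^2}\Big)ds,\qquad \RE\tau>0,\label{gamma}\\
\zeta&=\frac{8i\,p^2\,(\ell+\frac32)_n\,\Gamma(\frac32-\tau-n)}{\mathsf h^2\,n!\,\Gamma(\ell+\frac32)\Gamma(1-\tau-\ell-n)},\label{zeta}
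\end{align}
where $(\cdot)_n$ is the rising factorial.

\subsection{Main results}

\begin{theorem}\label{th1}
Let $\alpha\in(-1,1)$ and $\nu\in\mathbb C$.
\begin{enumerate}
\item For each simple index there is a function $\Sigma$, holomorphic near $(0,0)\in\mathbb C^2$, with $\Sigma(0,0)=\sigma^0$, such that
\[
\sigma(M)=\Sigma(M,\,M^2\log M)
\]
is a quasinormal mode for all small $M>0$.
\item For each double index there is a function $\Sigma$, holomorphic near $(0,0)$, with $\Sigma(0,0)=\sigma^0$ and $\partial_1\Sigma(0,0)\neq0$, such that both numbers
\[
\sigma_\pm(M)=\Sigma(\pm M^{1/2},\,M^2\log M)
\]
are quasinormal modes for all small $M>0$.
\item Suppose that no de Sitter frequency lies on the line $\IM\sigma=-C$, $C>0$. Then for all small $M>0$ the quasinormal modes with $\IM\sigma>-C$ are exactly the numbers in parts 1 and 2 attached to the finitely many indices with $\IM\sigma^0>-C$.
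\end{enumerate}
\end{theorem}

\begin{theorem}\label{th2}
Let the index be simple.
\begin{enumerate}
\item We have $\sigma(M)=\Sigma(M,0)+O(M^{2\ell+2}|\log M|)$. If $\alpha k=0$, then
\begin{equation}\label{log}
\sigma(M)=\Sigma(M,0)+\zeta M^{2\ell+3}\log M+O(M^{2\ell+4}|\log M|).
\end{equation}
If $\alpha k=0$ and $\tau$ is real, then $\sigma(M)$ is purely imaginary for small $M$.
\item If $\RE\tau>0$, then
\[
\sigma(M)=\sigma^0+(\alpha k+i\gamma)M+O(M^2).
\]
If $\nu=0$ or $\nu=2$, then $\sigma(M)=\sigma^0+\alpha kM+O(M^2)$ for every index.
\end{enumerate}
\end{theorem}

\section{Discussion and scope}

\subsection{Discussion of the results}

By Theorem~\ref{th1}, a simple mode is an absolutely convergent sum
\[
\sigma(M)=\sum_{i,j\geqslant0}\sigma_{ij}M^{i+2j}(\log M)^j ,
\]
so its partial sums approximate it to any order. For a general $\Lambda$ the small parameter is $M\sqrt{\Lambda/3}$ and frequencies are measured in units of $\sqrt{\Lambda/3}$. For the wave equation the theorem therefore also describes a fixed black hole as $\Lambda\to0$.

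The logarithms cannot be removed. If $\tau\notin\mathbb Z$, then $\zeta\neq0$, and for $\alpha k=0$ the function $\sigma(M)$ is not of class $C^{2\ell+3}$ at $M=0$. The square roots in the double case are also always present.

The term $\alpha kM=ak$ in Theorem~\ref{th2} is real and reflects the rotation of the coordinates. For real $\tau>0$ the integral in \eqref{gamma} is positive, so $\gamma=0$ exactly when $\tau$ is an integer. Among the values $0\leqslant\nu\leqslant\frac94$, the damping rate of a simple mode is thus unchanged at first order precisely for $\nu=0$ and $\nu=2$. This accounts for the two rates seen in \cite{HX}. For $n=0$ the integral is elementary:
\[
\gamma=-\frac{\ell!\,\Gamma(\frac32-\tau)}{\Gamma(\ell+\frac32)\Gamma(-\tau)} .
\]
For the wave equation, the least damped non-zero modes are $-i+ak+O(M^2)$, $k=0,\pm1$. Hence the spectral gap equals $\sqrt{\Lambda/3}\,(1+O(\Lambda M^2))$.

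\subsection{Scope}

The radius of convergence depends on the index, and we claim no uniformity as $\ell$ or $n$ grows. For this reason the smallness of $M$ in part 3 of Theorem~\ref{th1} depends on $C$. The assumption $|\alpha|<1$ keeps the rescaled event horizon a regular singular point of the radial equation. The extremal case and fields of higher spin are not treated here.

\section{Separation of variables}

Throughout, $(\sigma,\nu)$ ranges over a bounded domain $\Omega\subset\mathbb C^2$, which can be taken as large as we wish. A function $e^{-i\sigma t+ik\phi}R(r)S(\theta)$ solves the Klein--Gordon equation if $\cS_kS=\lambda S$, where
\[
\cS_kS=-\frac{(\kappa\sin\theta\,S')'}{\sin\theta}+\Big(\frac{\Xi^2(a\sigma\sin^2\theta-k)^2}{\kappa\sin^2\theta}+\nu a^2\cos^2\theta\Big)S,
\]
and
\begin{equation}\label{rad}
(\Delta R')'+\Big(\frac{\Xi^2K^2}{\Delta}-\nu r^2-\lambda\Big)R=0,\qquad K=(r^2+a^2)\sigma-ak .
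\end{equation}
The domain of $\cS_k$ consists of the functions $S$ with $e^{ik\phi}S\in H^2(\mathbb S^2)$.

\subsection{Angular operator}

\begin{lemma}\label{lmA}
Fix $k$.
\begin{enumerate}
\item For each $\ell\geqslant|k|$ and small complex $a$, the operator $\cS_k$ has a simple eigenvalue
\begin{equation}\label{lam}
\lambda_{\ell k}=\ell(\ell+1)-2ak\sigma+O(a^2),
\end{equation}
holomorphic in $(a,\sigma,\nu)$. It is even in $a$ if $k=0$.
\item Let $\Theta_a=\int_0^\pi\kappa^{-1/2}d\theta$. For all large integers $J$, all $a\in[-1,1]$ and all $(\sigma,\nu)\in\Omega$, the line $\RE\lambda=\pi^2(J+1)^2/\Theta_a^2$ does not meet the spectrum of $\cS_k$. Exactly $J-|k|+1$ eigenvalues, counted with algebraic multiplicity, lie to its left.
\end{enumerate}
\end{lemma}

\begin{proof}
The operator $\cS_k$ is the sum of the bounded potential
\[
V=\Xi^2\kappa^{-1}(a^2\sigma^2\sin^2\theta-2ak\sigma)+\nu a^2\cos^2\theta
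\]
and the non-negative Laplacian of the metric $\kappa^{-1}d\theta^2+\Xi^{-2}\kappa\sin^2\theta\,d\phi^2$, acting on functions $e^{ik\phi}S$. The dual metric equals $\kappa$ times the round one plus $a^2\kappa^{-1}(\Xi+\kappa)\partial_\phi^2$. So it is smooth on $\mathbb S^2$ and holomorphic in $a^2$. Part 1 now follows from analytic perturbation theory \cite[Ch.~VII]{Ka}.

For real $a$, write the metric as $ds^2+f(s)^2d\phi^2$, $0<s<\Theta_a$, and compare it with the round metric with profile $f_0=(\Theta_a/\pi)\sin(\pi s/\Theta_a)$. After conjugation by $f^{1/2}$ the Laplacian becomes
\[
-\partial_s^2+\frac{k^2}{f^2}+\frac{f''}{2f}-\frac{(f')^2}{4f^2},
\]
and likewise for $f_0$. Both profiles are smooth and odd about each pole, with slope $\pm1$ there. Hence $f/f_0$ is a smooth positive function on the sphere, and the two potentials differ by a function bounded uniformly in $a$. The eigenvalues of the Laplacian are therefore $\pi^2\ell(\ell+1)/\Theta_a^2+O(1)$, $\ell\geqslant|k|$. Their distance from the line in part 2 tends to infinity with $J$. Adding $tV$, $0\leqslant t\leqslant1$, moves no eigenvalue across the line.
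\end{proof}

\subsection{Radial equation}

The points $r_e$ and $r_c$ are regular singular points of \eqref{rad}, with exponents $\pm\varepsilon_e/2$ and $\pm\varepsilon_c/2$, where
\[
\varepsilon_e=-\frac{2i\Xi K(r_e)}{\Delta'(r_e)},\qquad \varepsilon_c=\frac{2i\Xi K(r_c)}{\Delta'(r_c)} .
\]
We call $R$ \emph{outgoing} at $r_\bullet$, $\bullet=e,c$, if $|r-r_\bullet|^{-\varepsilon_\bullet/2}R$ is smooth up to $r_\bullet$. This is the smoothness of the separated solution in the coordinates $t_*,\phi_*$. The coefficients of the corresponding Frobenius series satisfy a recurrence whose $j$th step requires division by $j(j+\varepsilon_\bullet)$.

Since $\RE\varepsilon_e=O(M)$ uniformly in $k$, the solutions outgoing at $r_e$ are the multiples of
\[
R_e=\Big(\frac{r-r_e}{2\beta M}\Big)^{\varepsilon_e/2}\big(1+O(r-r_e)\big).
\]
At $r_c$ the Frobenius solution has at most simple poles, at $\varepsilon_c=-1,-2,\dots$. As usual \cite[Ch.~5]{Ol}, we remove them by setting
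\[
R_c=\frac{(2(r_c-r))^{\varepsilon_c/2}}{\Gamma(1+\varepsilon_c)}\big(1+O(r_c-r)\big)
\]
and continuing holomorphically in the parameters. If $-\varepsilon_c\notin\mathbb N$, then $R_c$ spans the solutions outgoing at $r_c$. If $-\varepsilon_c=m\in\mathbb N$, then $R_c$ is the solution with the larger exponent, multiplied by a non-zero constant and by the obstruction at the $m$th step of the recurrence. So either $R_c\not\equiv0$ and it spans the outgoing solutions, or $R_c\equiv0$ and every solution is outgoing. In all cases $R_e$ is outgoing at $r_c$ if and only if
\[
W(\sigma,\lambda,M):=\Delta\,(R_eR_c'-R_e'R_c)
\]
vanishes. The function $W$ is independent of $r$, holomorphic in $(\sigma,\lambda)$, and continuous in $M>0$.

\begin{lemma}\label{lmW}
For small $M$, a number $\sigma$ is a quasinormal mode if and only if $W(\sigma,\lambda,M)=0$ for some $k$ and some eigenvalue $\lambda$ of $\cS_k$.
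\end{lemma}

\begin{proof}
If $W=0$, the separated solution is analytic in $r$ at both horizons in the coordinates $t_*,\phi_*$. It extends to $r>r_-$, where the radial equation has no other singular points.

Conversely, the finite-dimensional space of solutions to \eqref{KG} contains a non-zero subspace with a fixed azimuthal number $k$. The operator $\cS_k$ acts on it and has an eigenvector. Each eigenspace of $\cS_k$ is one-dimensional, so this eigenvector is a separated solution. Its radial part is outgoing at both horizons. It does not vanish identically between them, because a solution which is flat at a regular singular point is zero.
\end{proof}

\section{The radial equation between the two scales}

In this section $\ell$ and $k$ are fixed, $\lambda=\lambda_{\ell k}$, and $N=2\ell+1$. All functions depend holomorphically on $(\sigma,\nu)\in\Omega$, and we often suppress this dependence.

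\subsection{Normal form}

Let $x=M/r$ and $y=r$, so that $M=xy$ and $r\partial_r$ becomes $D=y\partial_y-x\partial_x$. For $Z=(R,\,r^{-1}\Delta R')^t$, equation \eqref{rad} reads
\begin{equation}\label{sys}
rZ'=\begin{pmatrix}0&1/F\\ q&-1\end{pmatrix}Z,
\end{equation}
where
\[
F=(1+\alpha^2x^2)(1-y^2)-2x,\qquad
q=\lambda_{\ell k}+\nu y^2-\frac{\Xi^2\big(\sigma y(1+\alpha^2x^2)-\alpha kx\big)^2}{F}.
\]
The matrix in \eqref{sys} is holomorphic near $x=y=0$. At that point it is brought to $A_0=\diag(\ell,-\ell-1)$ by
\[
T_0=\begin{pmatrix}1&1\\ \ell&-\ell-1\end{pmatrix}.
\]

\begin{lemma}\label{lmN}
There exist $\rho\in(0,\frac12)$, an invertible matrix $T(x,y)$ holomorphic for $|x|,|y|<\rho$ with $T(0,0)=T_0$, and holomorphic functions $b,c,d$ of $M$, such that the substitution $Z=TY$ turns \eqref{sys} into
\begin{equation}\label{nf}
rY'=\begin{pmatrix}\ell+d&b\,y^N\\ c\,x^N&-\ell-1-d\end{pmatrix}Y .
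\end{equation}
Moreover, $\det T$ depends only on $M$, the matrix $T(0,y)$ is even in $y$, and $b=O(M)$, $d=O(M^2)$. If $\alpha k=0$, then $c$ is even in $M$.
\end{lemma}

\begin{proof}
After conjugation by $T_0$ the matrix of \eqref{sys} is $A_0+A_1$, with $A_1(0,0)=0$. We look for $T=T_0(I+H)$ and a new matrix $A_0+B$, where $H$ and $B$ vanish at the origin. They must satisfy
\begin{equation}\label{hom}
\mathcal LH+B=G(H,B),\qquad \mathcal LH:=DH-A_0H+HA_0,\quad G(H,B):=A_1+A_1H-HB .
\end{equation}
The operator $\mathcal L$ multiplies the monomial $x^iy^j$ by $j-i$ in the diagonal entries, by $j-i-N$ in the entry $(1,2)$, and by $j-i+N$ in the entry $(2,1)$. Let $\Pi$ be the projection onto the monomials for which this integer is zero.

Give a series $\sum f_{ij}x^iy^j$ the norm $\sum\sup_\Omega|f_{ij}|\rho^{i+j}$, and give a matrix the sum of the norms of its entries. This norm is submultiplicative. Since non-zero integers have modulus at least one,
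\[
\|\mathcal L^{-1}(1-\Pi)G\|+\|\Pi G\|\leqslant\|G\| .
\]
Choose $\rho$ so small that $\|A_1\|\leqslant\frac1{16}$. Then
\[
(H,B)\mapsto\big(\mathcal L^{-1}(1-\Pi)G(H,B),\ \Pi G(H,B)\big)
\]
is a contraction of the ball $\|H\|+\|B\|\leqslant\frac18$. Its fixed point solves \eqref{hom}, and $I+H$ is invertible.

As $B=\Pi B$, its diagonal entries are functions of $xy$, and its off-diagonal entries are as in \eqref{nf}. The trace of $A_1$ is zero, so $D\log\det T=-\operatorname{tr}B$. The left side contains no monomials $(xy)^j$ and the right side contains no others. Hence both vanish.

The fixed point is the limit of iterations starting at zero. Therefore, if the monomials occurring in $A_1$ belong to a set closed under multiplication, so do those of $H$ and $B$. One such set consists of all monomials except $xy$ and the odd powers of $y$. It contains the monomials of $A_1$: the system is even in $y$ when $x=0$, and by \eqref{lam} the coefficient of $xy$ in $q$ is $-2\alpha k\sigma+2\alpha k\sigma=0$. This gives the claims on $T(0,y)$, $b$ and $d$. If $\alpha k=0$, then $A_1$ is even in $y$, and so is $c(xy)x^N$.
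\end{proof}

System \eqref{nf} can be solved exactly. Put $\hr=r/M$ and
\[
\cA=\begin{pmatrix}d&bM^N\\ c&-d\end{pmatrix},\qquad
\cA'=\begin{pmatrix}d&b\\ cM^N&-d\end{pmatrix},\qquad P=\diag(1,M^N).
\]
Then $P\cA=\cA'P$. The general solution can be written in either of the forms
\begin{align}
Z&=T(1/\hr,\,M\hr)\,\diag(\hr^{\ell},\hr^{-\ell-1})\,\hr^{\cA}h,\label{in}\\
Z&=T(M/r,\,r)\,\diag(r^{\ell},r^{-\ell-1})\,r^{\cA'}u,\label{out}
\end{align}
with constant vectors $h,u\in\mathbb C^2$. For $M>0$ they describe the same solution if
\begin{equation}\label{match}
u=M^{-\ell}PM^{-\cA}h .
\end{equation}
For fixed $\hr$ formula \eqref{in} is holomorphic at $M=0$, and for fixed $r$ so is \eqref{out}.

\subsection{Solutions defined by the horizons}

From now on $h=(h_1,h_2)^t$ is the vector representing $R_e$ in \eqref{in}, and $u=(u_1,u_2)^t$ is the vector representing $R_c$ in \eqref{out}.

\begin{lemma}\label{lmH}
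The vectors $h$ and $u$ extend holomorphically to $M=0$. At $M=0$ we have $c=0$, $h_1\neq0$, and
\begin{equation}\label{u}
u_1=\frac{\Gamma(-\ell-\frac12)}{\Gamma(A_+-\ell-\frac12)\Gamma(A_--\ell-\frac12)},\qquad
u_2=\frac{\Gamma(\ell+\frac12)}{\Gamma(A_+)\Gamma(A_-)},
\end{equation}
where $A_+=\frac12(\ell+\tau-i\sigma)$ and $A_-=\frac12(\ell+3-\tau-i\sigma)$. If $\alpha k=0$, then $h_1=\mathsf h$ at $M=0$.
\end{lemma}

\begin{proof}
In the variable $\hr$, equation \eqref{rad} becomes
\begin{equation}\label{radin}
(\hat\Delta R')'+\Big(\frac{\Xi^2\big(M\sigma(\hr^2+\alpha^2)-\alpha k\big)^2}{\hat\Delta}-\nu M^2\hr^2-\lambda_{\ell k}\Big)R=0,
\end{equation}
with $\hat\Delta=(\hr^2+\alpha^2)(1-M^2\hr^2)-2\hr$. Its coefficients and the simple root $r_e/M$ are holomorphic in $M$, and $\varepsilon_e=i\alpha k/\beta$ at $M=0$. So $R_e$ and its derivative at $\hr=2/\rho$ are holomorphic in $M$, and hence so is $h$. The same argument for \eqref{rad} at $r=\rho/2$ applies to $u$.

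At $M=0$, equation \eqref{radin} is Legendre's equation in $z=(\hr-1)/\beta$, and
\begin{equation}\label{static}
R_e=\Big(\frac{z-1}{z+1}\Big)^{\varepsilon_e/2}{}_2F_1\Big(-\ell,\ell+1;1+\varepsilon_e;\frac{1-z}2\Big).
\end{equation}
The second factor is a polynomial of exact degree $\ell$. Thus $R_e$ is single-valued near $\hr=\infty$ and grows like $\hr^\ell$. On the other hand, at $M=0$ we have $\hr^{\cA}h=(h_1,\,h_2+ch_1\log\hr)^t$. Comparison with \eqref{in} shows that $h_1$ is the coefficient of $\hr^\ell$ in \eqref{static}, and that $c=0$. If $\alpha k=0$, then \eqref{static} is the Legendre polynomial $P_\ell(z)$, and this coefficient is $\mathsf h$.

At $M=0$, equation \eqref{rad} is hypergeometric in $r^2$, and
\[
R_c=\frac{r^\ell(1-r^2)^{-i\sigma/2}}{\Gamma(1-i\sigma)}\,{}_2F_1(A_+,A_-;1-i\sigma;1-r^2).
\]
Here $\cA'=0$ and $T(0,r)$ is even. So $u_1$ and $u_2$ are the coefficients of $r^\ell$ and $r^{-\ell-1}$ in the expansion of $R_c$ at $r=0$. Gauss's connection formula gives \eqref{u}.
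\end{proof}

\subsection{Structure of the Wronskian}

Define
\[
E_0(\sigma,M)=u_2-M^N\frac{h_2}{h_1}u_1,\qquad
\delta(\sigma,M)=\det(h,\cA h)=ch_1^2-2dh_1h_2-bM^Nh_2^2 .
\]
By Lemmas~\ref{lmN} and~\ref{lmH}, $c=O(M)$, and $c=O(M^2)$ if $\alpha k=0$. The same bounds hold for $\delta$. Since $\ell=0$ forces $k=0$, the function $M^{N-2}\delta$ is always holomorphic and vanishes at $M=0$.

\begin{lemma}\label{lmE}
There are non-vanishing functions $U$ and $\tilde U$, holomorphic in $\sigma$ and in small $(M,w)\in\mathbb C^2$, with $U=h_1^{-2}+O(w)$, such that for small $M>0$ and $w=M^2\log M$
\begin{equation}\label{E}
M^\ell\,W(\sigma,\lambda_{\ell k},M)=\tilde U E,\qquad
E(\sigma,M,w):=E_0(\sigma,M)+w\,M^{N-2}\delta\,u_1U .
\end{equation}
\end{lemma}

\begin{proof}
Write $L=\log M$ and $(g_1,g_2)^t=M^{-\cA}h$. The Wronskian of two solutions is $r\det(Z^{(1)},Z^{(2)})$, and $\cA'$ has zero trace. So \eqref{out} and \eqref{match} give
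\[
M^\ell W=\det T\cdot(g_1u_2-M^Ng_2u_1).
\]
We have $\cA^2=\vartheta^2I$ with $\vartheta^2=d^2+bcM^N$. Therefore
\[
M^{-\cA}=\cosh(\vartheta L)\,I-\mathsf s\,L\cA,\qquad \mathsf s=\frac{\sinh(\vartheta L)}{\vartheta L},
\]
where $\cosh(\vartheta L)$ and $\mathsf s$ are entire functions of $\vartheta^2L^2$. The function $\vartheta^2$ is divisible by $M^4$. This is clear for $\ell\geqslant1$, and for $\ell=0$ it follows from $c=O(M^2)$. The first row of $\cA$ is divisible by $M^2$. Hence $\mathsf s$ and $g_1$ are holomorphic functions of $(M,w)$, with $\mathsf s=1+O(w^2)$ and $g_1=h_1+O(w)$. Finally,
\[
\frac{g_2}{g_1}-\frac{h_2}{h_1}=\frac{h_1g_2-h_2g_1}{h_1g_1}=-\frac{\mathsf s\,L\,\delta}{h_1g_1}.
\]
This proves \eqref{E} with $U=\mathsf s/(h_1g_1)$ and $\tilde U=g_1\det T$.
\end{proof}

\begin{lemma}\label{lmD}
If $\alpha k=0$, then $\delta=8N^{-1}\sigma^2M^2+O(M^3)$.
\end{lemma}

\begin{proof}
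Continue $R_e$ once counterclockwise along the circle $|\hr|=2/\rho$, and call the result $\tilde R$. It is given by \eqref{in} with $h$ replaced by $e^{2\pi i\cA}h$. Since $\cA=O(M^2)$, we have $\tilde R-R_e=O(M^2)$. As $\det T=-N+O(M)$,
\begin{equation}\label{mon}
\hat\Delta\,(R_e\tilde R'-R_e'\tilde R)=\det T\cdot\det(h,e^{2\pi i\cA}h)=-2\pi iN\delta+O(M^3),
\end{equation}
where primes denote $\partial_{\hr}$.

Let $\hat V$ be the coefficient of $R$ in \eqref{radin}, and let $\hat\Delta_0$, $\hat V_0$, $R^0=P_\ell(z)$ be the values of $\hat\Delta$, $\hat V$, $R_e$ at $M=0$. Up to $O(M^3)$, the left side of \eqref{mon} is the increment of $R^0\hat\Delta R_e'-R_e\hat\Delta_0(R^0)'$ along the circle. This increment equals
\[
\oint\Big((\hat\Delta-\hat\Delta_0)R_e'(R^0)'-(\hat V-\hat V_0)R_eR^0\Big)d\hr
=-M^2\sigma^2\oint\frac{(\hr^2+\alpha^2)^2}{\hat\Delta_0}(R^0)^2\,d\hr+O(M^3),
\]
because all other terms of order $M^2$ are polynomials in $\hr$. At the roots $\hr=1\pm\beta$ of $\hat\Delta_0$ we have $\hr^2+\alpha^2=2\hr$, $(R^0)^2=1$ and $\hat\Delta_0'=\pm2\beta$. The residues add up to $4\big((1+\beta)^2-(1-\beta)^2\big)/(2\beta)=8$.
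\end{proof}

\section{Convergence of the expansions}

\subsection{Simple indices}\label{ss1}

By \eqref{u}, the zeros of $E_0(\cdot,0)=u_2(\cdot,0)$ are the de Sitter frequencies with the given $\ell$. At $\sigma=\sigma^0$ we have $A_+=-n$ and $A_-=\frac32-\tau-n$. The zero is therefore simple for a simple index and double for a double one. At $(\sigma^0,0)$,
\begin{equation}\label{du}
\partial_\sigma u_2=-\frac{i(-1)^nn!\,\Gamma(\ell+\frac12)}{2\,\Gamma(\frac32-\tau-n)},\qquad
u_1=\frac{(-1)^n(\ell+\frac32)_n}{\Gamma(1-\tau-\ell-n)} .
\end{equation}

Let the index be simple. By the implicit function theorem, the equation $E(\sigma,M,w)=0$ has a unique solution $\sigma=\Sigma(M,w)$ near $\sigma^0$, and this solution is holomorphic. Together with Lemmas~\ref{lmW} and~\ref{lmE}, this proves part 1 of Theorem~\ref{th1}.

The number $\Sigma(M,0)$ is the zero of $E_0(\cdot,M)$. So \eqref{E} gives
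\[
\Sigma(M,w)-\Sigma(M,0)=O(|w|M^{N-2}|\delta|),
\]
with $\delta$ evaluated at $\Sigma(M,w)$. This is $O(M^{2\ell+2}|\log M|)$ for $w=M^2\log M$. If $\alpha k=0$, then \eqref{E} and Lemma~\ref{lmD} give \eqref{log} with
\[
\zeta=-\frac{8(\sigma^0)^2}{N\mathsf h^2}\,\frac{u_1}{\partial_\sigma u_2}\bigg|_{(\sigma^0,0)} .
\]
By \eqref{du} this is the number \eqref{zeta}.

If $\alpha k=0$ and $\tau$ is real, complex conjugation takes the separated equations and the outgoing conditions for $\sigma$ to those for $-\bar\sigma$. The zero near $\sigma^0\in i\mathbb R$ is unique, so it lies on $i\mathbb R$. Part 1 of Theorem~\ref{th2} is proved.

\subsection{The term of first order}

Let $\sigma_1=\partial_1\Sigma(0,0)$. By Section~\ref{ss1}, $\sigma(M)=\sigma^0+\sigma_1M+O(M^2)$. We first compute $\sigma_1$ when $\RE p>4$, and then continue analytically in $\tau$. For such $p$ the index is simple and $R_c\not\equiv0$.

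Take $\sigma=\Sigma(M,0)$, and consider the solution \eqref{out} with $Ph$ in place of $u$. Since $E_0=0$, it is a multiple of $R_c$, with a factor holomorphic in $M$. On compact subsets of $(0,1)$ we expand it as $R_0+MR_1+O(M^2)$. Up to a constant factor, which plays no role below,
\[
R_0=r^\ell(1-r^2)^{p/2}P_n^{(\ell+1/2,\,p)}(1-2r^2).
\]

We need the behaviour of $R_1$ at both ends of the interval. The Frobenius series shows that $R_1=O\big((1-r)^{\RE p/2-1}\big)$ and $R_1'=O\big((1-r)^{\RE p/2-2}\big)$ as $r\to1$. Near $r=0$ we use $\cA'P=P\cA=O(M^2)$, which gives
\[
Z=T(M/r,r)\,\big(r^\ell h_1,\ M^Nr^{-\ell-1}h_2\big)^t+O(M^2).
\]
Hence $R_1$ is meromorphic at $r=0$ and is $O(r^{\ell-1})$. For $\ell=0$ it is even bounded. Indeed, at $M=0$ the first component of $T(x,0)(h_1,xh_2)^t$ is the function \eqref{static}, which is then constant.

By \eqref{lam}, the terms of order $M$ in \eqref{rad} are
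\[
\mathcal L_0R_1-(2rR_0')'+\Big(\frac{2\sigma^0(\sigma_1-\alpha k)r^2}{1-r^2}+\frac{2(\sigma^0)^2r}{(1-r^2)^2}\Big)R_0=0,
\]
where $\mathcal L_0$ is the operator in \eqref{rad} at $M=0$. Multiply by $R_0$ and integrate over $(0,1)$. The boundary terms $r^2(1-r^2)(R_0R_1'-R_0'R_1)-2rR_0R_0'$ vanish at both ends. Since $\sigma^0=ip$, we get
\begin{equation}\label{s1}
\sigma_1=\alpha k+\frac{i\,\mathcal I}{p\,\mathcal J},\qquad
\mathcal I=\int_0^1\Big(r(R_0')^2-\frac{p^2rR_0^2}{(1-r^2)^2}\Big)dr,\qquad
\mathcal J=\int_0^1\frac{r^2R_0^2}{1-r^2}\,dr .
\end{equation}
The second integral is tabulated \cite[7.391]{GR}:
\[
p\,\mathcal J=\frac{\Gamma(n+\ell+\frac32)\,\Gamma(n+p+1)}{2\,n!\,\Gamma(n+\ell+p+\frac32)}
=\frac{\Gamma(n+\ell+\frac32)\,\Gamma(1-\tau-\ell-n)}{2\,n!\,\Gamma(\frac32-\tau-n)} .
\]

In the first integral put $t=r^2$ and $\Psi(t)=R_0(r)$. Then
\[
\mathcal I=\frac12\int_0^1\Big(4t(\Psi')^2-\frac{p^2\Psi^2}{(1-t)^2}\Big)dt=\frac12\int_0^1Q(t,p)(1-t)^{p-2}dt,
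\]
where $Q$ is a polynomial in $(t,p)$ of degree at most $\ell+2n+1$ in $t$. For $j\in\mathbb N_0$ the two integrals
\[
\int_0^1t^j(1-t)^{p-2}dt\qquad\text{and}\qquad-\int_{-\infty}^0t^j(1-t)^{p-2}dt
\]
converge in different half-planes of $p$. There each of them equals the same rational function $j!/\big((p-1)p\cdots(p-1+j)\big)$. Thus $\mathcal I$ is a rational function of $p$. For $\RE\tau>0$ the integrals over $(-\infty,0)$ converge for all $j\leqslant\ell+2n+1$, and the substitution $t=-s$ gives
\begin{equation}\label{I}
\mathcal I=\frac{(-1)^\ell}2\int_0^\infty\Big(4s(\Phi')^2+\frac{p^2\Phi^2}{(1+s)^2}\Big)ds .
\end{equation}
So the meromorphic function $\gamma(\tau):=\mathcal I/(p\mathcal J)$ agrees with \eqref{gamma} for $\RE\tau>0$. By \eqref{s1}, on an open set of $\tau$,
\begin{equation}\label{dM}
\partial_ME_0(\sigma^0,0)=-\big(\alpha k+i\gamma(\tau)\big)\,\partial_\sigma u_2(\sigma^0,0).
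\end{equation}
The left side is holomorphic in $\tau$, since $\Omega$ is arbitrary. Hence \eqref{dM} holds for all $\tau$, and $\sigma_1=\alpha k+i\gamma$ for every simple index.

If $\nu\in\{0,2\}$, then $\tau\in\{0,1,2,3\}$ and all indices are simple. For $\tau\geqslant1$ the factor $1/\Gamma(1-\tau-\ell-n)$ in \eqref{gamma} vanishes. For $\tau=0$ we let $\tau\to+0$. At infinity $\Phi$ is $s^{-\tau/2}$ times a holomorphic function of $1/s$. So the integrand in \eqref{gamma} is $O(\tau^2s^{-1-\tau}+s^{-2})$, and the integral stays bounded. If $\ell+n\geqslant1$, the same factor tends to zero. If $\ell=n=0$, the integral equals $\tau$. In each case $\gamma=0$, which finishes the proof of Theorem~\ref{th2}.

\subsection{Double indices}

Now $\tau\geqslant\frac32$ is a half-integer and $\partial_\sigma u_2(\sigma^0,0)=0$. The pole of $\Gamma(\frac32-\tau-n)$ in \eqref{gamma} cancels against the zero in \eqref{du}. So \eqref{dM} becomes
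\[
\partial_ME_0(\sigma^0,0)=-\frac{(-1)^n(n!)^2\,\Gamma(\ell+\frac12)}{\Gamma(n+\ell+\frac32)\,\Gamma(1-\tau-\ell-n)}\ \mathcal I .
\]
The fraction is finite and non-zero. The integrand in \eqref{I} is non-negative, because $p$ is real, and it does not vanish identically. Hence $\partial_ME_0(\sigma^0,0)\neq0$.

Since $M^{N-2}\delta$ vanishes at $M=0$, we can write
\[
E(\sigma,M,w)=(\sigma-\sigma^0)^2E_1(\sigma)-M\,E_2(\sigma,M,w),
\]
with holomorphic $E_1$, $E_2$ such that $E_1(\sigma^0)\neq0$ and $E_2(\sigma^0,0,0)\neq0$. Let $E_3$ be a holomorphic square root of $E_2/E_1$. The equation $E=0$ is equivalent to
\[
\sigma-\sigma^0=m\,E_3(\sigma,m^2,w),\qquad m=\pm M^{1/2}.
\]
The implicit function theorem gives $\sigma=\Sigma(m,w)$ with $\partial_1\Sigma(0,0)=E_3(\sigma^0,0,0)\neq0$. This proves part 2 of Theorem~\ref{th1}.

\subsection{Absence of other modes}

Surround the finitely many de Sitter frequencies with $\IM\sigma^0>-C$ by disjoint closed discs lying in this half-plane. By (H), for $0<M\leqslant M_1$ all quasinormal modes with $\IM\sigma>-C$ lie in the interiors of these discs.

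Fix one disc $\mathcal D$, with centre $\sigma^0$. Let $\mathcal N$ be the finite set of pairs $(\ell,k)$ for which $u_2(\sigma^0,0)=0$, and let $m_\ell\in\{1,2\}$ be the order of this zero. Choose $M_0\leqslant M_1$ so that the following holds for $0<M\leqslant M_0$. For $(\ell,k)\in\mathcal N$ the eigenvalues $\lambda_{\ell k}$ are defined on $\mathcal D$, and they are distinct for a fixed $k$. Moreover, $W(\cdot,\lambda_{\ell k},M)$ has exactly $m_\ell$ zeros in $\mathcal D$, namely those constructed above.

Let $\sigma_*\in\mathcal D$ be a quasinormal mode for some $M_*\leqslant M_0$. By Lemma~\ref{lmW}, $W(\sigma_*,\lambda_*,M_*)=0$ for some $k$ and some eigenvalue $\lambda_*$ of $\cS_k$. For this $k$, take $J$ as in Lemma~\ref{lmA}. Take it so large that $\lambda_*$, and all $\lambda_{\ell k}$ with $(\ell,k)\in\mathcal N$, lie to the left of the corresponding line. Put
\[
\mathcal W(\sigma,M)=\prod_\lambda W(\sigma,\lambda,M),
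\]
where the product runs over the eigenvalues of $\cS_k$ to the left of the line, with multiplicities. This is the determinant of $W(\sigma,\cS_k,M)$ on the range of a Riesz projection. So it is holomorphic in $\sigma$ and continuous in $M\in(0,M_*]$. By Lemma~\ref{lmW} it has no zeros on $\partial\mathcal D$. The number of its zeros in $\mathcal D$ is therefore independent of $M$.

As $M\to0$, the eigenvalues in the product are $\lambda_{\ell k}$ with $|k|\leqslant\ell\leqslant J$. By Lemma~\ref{lmE} and Hurwitz's theorem, the number of zeros is
\[
\sum_{\ell:\,(\ell,k)\in\mathcal N}m_\ell .
\]
At $M=M_*$ the factors with $(\ell,k)\in\mathcal N$ already have that many zeros. The product of the remaining factors is holomorphic, so it does not vanish in $\mathcal D$. Hence $\sigma_*$ is one of the modes constructed above. This proves part 3 of Theorem~\ref{th1}.

\end{document}
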